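\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\D}{\mathrm{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lm}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Sg}{\Sigma}
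\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\lten}{\otimes^{\mathbb{L}}}

\begin{document}

\title{Contraction algebras and Tyurina algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the Tyurina algebra of the singularity underlying a smooth threefold flop in terms of its contraction algebra $\Lm$. The module $\HH^4(\Lm,\Lm)$ is cyclic over the centre of $\Lm$, and the cone of a generator is a complex of bimodules. We show that the Tyurina algebra consists of the central elements of $\Lm$, each equipped with a homotopy between its left and right actions on this cone. The formula is invariant under derived equivalence. This yields a short proof of the classification theorem of Hua and Keller, without their hypothesis on the potential, and hence of the Donovan--Wemyss conjecture. The proof reconstructs neither the derived deformation algebra nor the singularity category.
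\end{abstract}

\maketitle

\section{Introduction}

A flopping contraction of a smooth complex threefold collapses a tree of rational curves $C_1,\ldots,C_t$ to an isolated hypersurface singularity
\[
\hX=\Spec R,\qquad R=\CC[[x_1,\ldots,x_4]]/(g).
\]
A basic problem is to recover this singularity from the deformation theory of the curves. Their derived noncommutative deformations are governed by a dg algebra $\Ga$, and $\Lm=H^0\Ga$ is the finite-dimensional \emph{contraction algebra} of Donovan and Wemyss \cite{DW16,DW19}. These authors conjectured that the derived equivalence class of $\Lm$ determines $R$ (see \cite[Conjecture 1.3]{Aug1} for the case of several curves).

The classification theorem of Hua and Keller \cite[Theorem B]{HK} proves this for derived equivalences which preserve a certain class $[w]\in\HH_0(\Lm)$, given by a potential. Their proof has three stages. First, the derived equivalence is analysed using August's tilting theory of contraction algebras \cite{Aug1,Aug2}. Second, $\Ga$ is reconstructed from $(\Lm,[w])$, using the existence of potentials \cite{VdB15} and the noncommutative Mather--Yau theorem \cite{HZ}. Third, $\Ga$ is shown to determine the dg singularity category of $R$, whose zeroth Hochschild cohomology is identified with the Tyurina algebra
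\[
T_g=R/(\partial_1g,\ldots,\partial_4g)
\]
by means of Keller's theorem on singular Hochschild cohomology \cite{Ke18}. The theorem of Mather and Yau then recovers $R$.

The hypothesis on $[w]$ was removed by Jasso, Keller and Muro \cite{JM,JKM}, through the derived Auslander--Iyama correspondence. Karmazyn, Lepri and Wemyss \cite{KLW} found another proof, based on $A_\infty$-algebras and Koszul duality. These works replace the second stage, by showing that $\Lm$ alone determines a dg enhancement, and they rely on the third. We refer to \cite{Wem26} for a recent survey and to \cite{Bo19,Bo26} for Booth's work on the derived contraction algebra.

In this paper we go from $\Lm$ to $T_g$ directly. Let $K$ be a right bounded complex of projective $\Lm$-bimodules. Consider the triples $(a,b,h)$, where $a$ and $b$ lie in the centre $Z(\Lm)$ and $h$ is a homotopy between left multiplication by $a$ and right multiplication by $b$ on $K$. We take $h$ modulo boundaries. Such triples form an algebra $\cZ(K)$, with product
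\[
(a,b,h)(a',b',h')=(aa',\,bb',\,ah'+hb').
\]
Our main result is the following formula.

\begin{maintheorem}[Theorem \ref{thm:formula}]\label{thmA}
Let $\Lm$ be the contraction algebra of a smooth formal flopping contraction with base $R$. Then $\HH^4(\Lm,\Lm)$ is a cyclic $Z(\Lm)$-module. If $\eta$ is any generator and
\[
K\longrightarrow\Lm\xrightarrow{\ \eta\ }\Sg^4\Lm\longrightarrow\Sg K
\]
is a triangle in the derived category of bimodules, then $\cZ(K)\cong T_g$ as $\CC$-algebras.
\end{maintheorem}

The algebra $\cZ(K)$ is a derived invariant of $\Lm$ for formal reasons. We therefore obtain the theorem of Hua and Keller in the stronger form of \cite{JM,JKM,KLW}, with no condition on $[w]$.

\begin{maintheorem}[Theorem \ref{thm:classification}]\label{thmB}
Let $\hY\to\hX$ and $\hY'\to\hX'$ be smooth formal flopping contractions, with $t$ and $s$ exceptional curves and with derived deformation algebras $\Ga$ and $\Ga'$. If $\D(H^0\Ga)$ and $\D(H^0\Ga')$ are equivalent as $\CC$-linear triangulated categories, then $\hX\cong\hX'$ and $s=t$.
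\end{maintheorem}

Here is the idea behind Theorem \ref{thmA}. Write $\Lm=A/J$, where $A$ is Van den Bergh's noncommutative crepant resolution of $R$. It turns out that $K=\Lm\lten_A\Lm$. The fibre product of two copies of $\Lm$ over $K$ is the cone $W$ of $J\lten_AJ\to A$, and this identifies $\cZ(K)$ with $\HH^0(A,W)$. Since $A$ has global dimension three, $W$ may be replaced here by an explicit $2$-periodic complex, and we find the $R$-module $\HH^4(R,R)\cong T_g$. Products need not be followed through this computation, because an $R$-algebra which is cyclic as an $R$-module is determined by that module.

None of the three stages described above is used. To pass from geometry to algebra we quote Van den Bergh's tilting theorem and Koszul duality. Beyond textbook algebra, we then need only Tate's resolution, Rickard's two-sided tilting complexes, finite determinacy and the Mather--Yau theorem. These results are stated in Section \ref{sec:pre}.

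Several ideas come from earlier work. Using periodicity to reach a high Hochschild cohomology group of $R$, and concluding by Mather--Yau, is the strategy of \cite[Theorem 5.9]{HK} and \cite{Ke18}. The class $\eta$ is the counterpart of the restricted universal Massey product of \cite{JKM}, and $K$ is a bimodule version of the four-term complexes used in \cite{DW16,KLW}. The complexes $G$ and $E$ below stand in for the derived contraction algebra and its periodic version \cite{Bo19,HK,JKM}, but we use them only as complexes of bimodules. The definition of $\cZ$ is modelled on Keller's homotopy fibre product of Hochschild complexes \cite{Ke03}. To our knowledge, Theorem \ref{thmA} and the resulting proof of Theorem \ref{thmB} are new.

After the preliminaries in Section \ref{sec:pre}, we define the invariant and prove its derived invariance in Section \ref{sec:centres}. Section \ref{sec:periodic} introduces the periodic complex and computes its Hochschild cohomology. Both theorems are proved in Section \ref{sec:sing}, which ends with the example of the Pagoda flops.

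\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}
The ground field is $k=\CC$. Algebras and functors are $k$-linear, and $\ot$ means $\ot_k$. For an algebra $B$ we put $B^e=B\ot B^{op}$, with no completion. Differentials have degree $1$, and $\Sg$ is the shift. For complexes of bimodules, $\Hom(V,V')$ and $\End(V)$ without a subscript denote the complex of bimodule maps and the dg algebra of bimodule endomorphisms.

For a complex $V$ of $B$-bimodules we write
\[
\HH^n(B,V)=\Hom_{\D(B^e)}(B,\Sg^nV)=H^n\Hom(P,V),
\]
where $P$ is the bar resolution of $B$. Left multiplication makes this a functor from $\D(B^e)$ to $Z(B)$-modules. The group $\HH^n(B,V)$ vanishes if $H^iV=0$ for all $i\le n$. For left $B$-modules $L$ and $L'$, we have
\begin{equation}\label{eq:ext}
\HH^n(B,\Hom_k(L,L'))=\Ext^n_B(L,L').
\end{equation}

A complex $U$ of $B$-$B'$-bimodules with bounded cohomology is \emph{invertible} if there is a complex $U^{-1}$ of $B'$-$B$-bimodules with bounded cohomology such that $U\lten_{B'}U^{-1}\cong B$ and $U^{-1}\lten_BU\cong B'$ in the derived categories of bimodules. By Rickard's theorem \cite{Ri}, such a complex exists whenever $B$ and $B'$ are derived equivalent.

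\subsection{Hypersurface singularities}\label{ss:hyp}
Throughout, $R=k[[x_1,\ldots,x_4]]/(g)$ is a singular hypersurface with an isolated singularity, and $\fm$ is its maximal ideal. Thus the partial derivatives $\partial_ig$ generate an $\fm$-primary ideal. By finite determinacy (see \cite{BGM} for the formal case), $R$ has a presentation in which $g$ is a polynomial, and we choose such a presentation.

\begin{theorem}[Mather--Yau \cite{MY}; formal version in \cite{GP}]\label{thm:MY}
Let $g,g'\in k[[x_1,\ldots,x_4]]$ define isolated singularities $R$ and $R'$. Then $R\cong R'$ if and only if $T_g\cong T_{g'}$ as $k$-algebras.
\end{theorem}

The next lemma is well known for affine hypersurfaces \cite{GGRV}. We include a proof for the complete ring $R$.

\begin{lemma}\label{lem:HH4}
The $R$-module $\HH^4(R,R)$ is isomorphic to $T_g$.
\end{lemma}

\begin{proof}
Put $R_0=k[x_1,\ldots,x_4]/(g)$. Consider the $R$-modules $V$ for which the restriction $\HH^*(R,V)\to\HH^*(R_0,V)$ is bijective. They include $k$, by \eqref{eq:ext} and flat base change, and hence all modules of finite length. They are closed under products. So the exact sequence
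\[
0\to R\to\textstyle\prod_jR/\fm^j\to\prod_jR/\fm^j\to0
\]
shows that they include $R$. It remains to compute $\HH^4(R_0,R)$.

We recall Tate's theorem \cite[Theorem 4]{Ta}. Let $t_1,\ldots,t_n$ be a regular sequence in a commutative noetherian $k$-algebra $B$, and let $c=\sum c_it_i$ be a non-zero-divisor. Then $B/(t_1,\ldots,t_n)$ is resolved by the free graded commutative $B/(c)$-algebra on generators $\theta_i$ of degree $-1$ and $v$ of degree $-2$, with $d\theta_i=t_i$ and $dv=\sum c_i\theta_i$.

Take $B=R_0[y_1,\ldots,y_4]$, $t_i=y_i-x_i$ and $c=g(y)$. By Taylor's formula, $c_i\equiv\partial_ig$ modulo $(t_1,\ldots,t_4)$. We obtain a free resolution of $R_0$ over $B/(c)=R_0^e$. Hence $\HH^*(R_0,R)$ is the cohomology of
\[
R[u]\ot\textstyle\bigwedge(\theta_1^*,\ldots,\theta_4^*),\qquad |u|=2,\quad|\theta_i^*|=1,\quad d\theta_i^*=u\,\partial_ig.
\]
In degree $4$ this cohomology is $H_0\oplus H_2\oplus H_4$, where $H_j$ is the Koszul homology of $\partial_1g,\ldots,\partial_4g$ on $R$. These four elements generate an ideal of depth three, so $H_j=0$ for $j>1$. Finally, $H_0=T_g$.
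\end{proof}

\subsection{Noncommutative crepant resolutions}\label{ss:nccr}
In this paper, a \emph{noncommutative crepant resolution} (NCCR) of $R$ is an algebra $A=\End_R(M)$, with $M=R\oplus N$ finitely generated, such that $A$ is a maximal Cohen--Macaulay $R$-module and has global dimension $3$. We let $e\in A$ be the projection onto $R$ and put
\[
J=AeA,\qquad\Lm=A/J.
\]
The left $A$-module $M\cong Ae$ is projective and $\End_A(M)=R$. As a summand of $A$, the module $M$ is maximal Cohen--Macaulay over $R$.

\subsection{Flopping contractions}
Let $f\colon Y\to X$ be a flopping contraction of a smooth threefold: $f$ is proper and birational, $X$ is normal, $f$ contracts no divisor, and $K_Y$ is $f$-trivial. A \emph{smooth formal flopping contraction} $\hY\to\hX=\Spec R$ is the base change of $f$ to the completed local ring of a singular point. The singularity is Gorenstein and terminal, so $R$ is an isolated hypersurface singularity \cite[Corollary 5.38]{KM}. The reduced exceptional fibre is a union of smooth rational curves $C_1,\ldots,C_t$. The \emph{derived deformation algebra} $\Ga$ of $\bigoplus\cO_{C_i}$ is the dual of the bar construction, over $k^t$, of a minimal model of its derived endomorphism algebra.

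The following description of $H^0\Ga$ is standard; compare \cite{DW16,DW19,ThV,HK}. It is the only property of $\Ga$ that we use.

\begin{prop}\label{prop:dictionary}
There is an NCCR $A$ of $R$ such that $H^0\Ga\cong A/AeA$. This algebra has $t$ simple modules.
\end{prop}

\begin{proof}
Van den Bergh constructs a tilting bundle on $\hY$, with $\cO_{\hY}$ as a summand, whose endomorphism algebra $A$ is a basic NCCR; see \cite[Sections 3.2 and 3.5]{VdB04} and \cite{VdB04b}. It has simple modules $L_0,\ldots,L_t$, and those killed by $e$ are $L_1,\ldots,L_t$. Under the tilting equivalence, these correspond to the sheaves $\cO_{C_i}(-1)$, up to a common shift. Moreover, $\hY$ has a line bundle of degree one on every $C_i$. So $\Ga$ may be computed from $L_1,\ldots,L_t$.

Let $\widetilde\Ga$ be the dual bar construction for the whole collection $L_0,\ldots,L_t$. By Koszul duality for complete algebras, $\widetilde\Ga$ is quasi-isomorphic to $A$ over $k^{t+1}$; see \cite[Appendix A]{VdB15} or \cite[Section 4]{ThV}. Omitting $L_0$ from the bar construction amounts to dividing $\widetilde\Ga$ by the closed ideal generated by $e$. As $\widetilde\Ga$ lies in degrees $\le0$, we get $H^0\Ga\cong A/AeA$.
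\end{proof}

Other conventions on left and right replace $H^0\Ga$ by its opposite. This does not affect Theorem \ref{thmB}, since derived equivalent algebras have derived equivalent opposites.

\section{Centres of bimodule complexes}\label{sec:centres}

\subsection{Homotopy fibre products}
Let $\cE_1\xrightarrow{\lambda}\cE\xleftarrow{\rho}\cE_2$ be morphisms of dg algebras. Their \emph{homotopy fibre product} is the dg algebra $\cP$ with $\cP^n=\cE_1^n\oplus\cE_2^n\oplus\cE^{n-1}$ and, for $(a,b,h)\in\cP^n$,
\begin{align*}
d(a,b,h)&=(da,\ db,\ \lambda(a)-\rho(b)-dh),\\
(a,b,h)(a',b',h')&=(aa',\ bb',\ (-1)^n\lambda(a)h'+h\rho(b')).
\end{align*}
As a complex, it is the shifted cone of $\lambda-\rho\colon\cE_1\times\cE_2\to\cE$. This gives two facts, the first by the five lemma.
\begin{enumerate}
\item[(F1)] If a morphism of such diagrams is bijective on $H^{-1}$ and $H^0$ in all three places, then it induces an isomorphism of the algebras $H^0\cP$.
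\item[(F2)] If $\lambda-\rho$ is surjective, then the inclusion $(a,b)\mapsto(a,b,0)$ of the ordinary fibre product into $\cP$ is a quasi-isomorphism of dg algebras.
\end{enumerate}

\begin{definition}\label{def:centre}
Let $V$ be a right bounded complex of projective $B_1$-$B_2$-bimodules. Its \emph{centre} $\cZ(V)$ is the algebra $H^0\cP$ for the diagram
\[
Z(B_1)\longrightarrow\End(V)\longleftarrow Z(B_2)
\]
given by left and right multiplication.
\end{definition}

This is the algebra of triples described in the introduction. By part (a) below, we may extend the definition to complexes with right bounded cohomology by choosing a projective resolution.

\begin{lemma}\label{lem:invariance}
\leavevmode
\begin{enumerate}
\item[(a)] Up to isomorphism, $\cZ(V)$ depends only on the isomorphism class of $V$ in the derived category of bimodules.
\item[(b)] If $U$ is an invertible complex of $B_2$-$B_3$-bimodules, then $\cZ(V\lten_{B_2}U)\cong\cZ(V)$. The same holds for tensoring with an invertible complex on the left.
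\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\colon V\to V'$ be a homotopy equivalence. Let $\cE\subset\End(\Cone f)$ be the dg subalgebra of maps which preserve the subcomplex $V'$. It contains the left and right multiplications by central elements. It maps onto $\End(V')$ and onto $\End(\Sg V)\cong\End(V)$, compatibly with these multiplications. The kernels are $\Hom(\Sg V,\Cone f)$ and $\Hom(\Cone f,V')$. They are acyclic because $\Cone f$ is contractible. Now apply (F1) twice.

(b) We may take $U$ to be a right bounded complex of projective bimodules, and then so is $V\ot_{B_2}U$. Consider the commutative diagram
\[
\begin{array}{ccccc}
Z(B_1)&\longrightarrow&\End(V)&\longleftarrow&Z(B_2)\\[2pt]
\|&&\big\downarrow&&\big\downarrow\\[2pt]
Z(B_1)&\longrightarrow&\End(V\ot_{B_2}U)&\longleftarrow&\End(U)\\[2pt]
\|&&\|&&\big\uparrow\\[2pt]
Z(B_1)&\longrightarrow&\End(V\ot_{B_2}U)&\longleftarrow&Z(B_3).
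\end{array}
\]
The functor $?\lten_{B_2}U$ is an equivalence on derived categories of bimodules. So $\End(V)\to\End(V\ot_{B_2}U)$ is a quasi-isomorphism. For the same reason $H^n\End(U)\cong\HH^n(B_2,B_2)$, and $Z(B_2)\to\End(U)$ is bijective on $H^n$ for $n\le0$. By symmetry, so is $Z(B_3)\to\End(U)$. Apply (F1) twice. The argument on the left is the same.
\end{proof}

\subsection{A derived invariant}
Let $B$ be a finite-dimensional algebra such that $\HH^4(B,B)$ is a cyclic $Z(B)$-module, possibly zero. Choose a generator $\eta$ and a triangle
\[
K_\eta\longrightarrow B\xrightarrow{\ \eta\ }\Sg^4B\longrightarrow\Sg K_\eta
\]
in $\D(B^e)$. Since $Z(B)$ is a finite product of local rings, any two generators differ by a unit of $Z(B)$, that is, by an automorphism of $\Sg^4B$. Hence the isomorphism class of $K_\eta$ does not depend on $\eta$.

\begin{definition}
For such an algebra $B$, we put $\cT(B)=\cZ(K_\eta)$.
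\end{definition}

\begin{prop}\label{prop:derived}
Let $B'$ be a finite-dimensional algebra derived equivalent to $B$. Then $\HH^4(B',B')$ is cyclic over $Z(B')$, and $\cT(B')\cong\cT(B)$.
\end{prop}

\begin{proof}
Let $U$ be an invertible complex of $B$-$B'$-bimodules. The functor $\Phi=U^{-1}\lten_B\,?\lten_BU$ is a triangle equivalence $\D(B^e)\to\D(B'^e)$ which takes $B$ to $B'$. The centres are the endomorphism rings of these two objects. So $\eta'=\Phi(\eta)$ generates $\HH^4(B',B')$ over $Z(B')$, and $K_{\eta'}\cong\Phi(K_\eta)$. The claim follows from Lemma \ref{lem:invariance}.
\end{proof}

\section{Periodicity and Hochschild cohomology}\label{sec:periodic}

In this section we fix an NCCR $A=\End_R(M)$ and use the notation of Section \ref{ss:nccr}. We write down a periodic complex of $A$-bimodules and show that its Hochschild cohomology in degree zero is $T_g$.

\subsection{The periodic complex}
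By Weierstrass preparation, $R=S[z]/(p)$, where $S$ is a power series ring in three variables and $p$ is monic, say of degree $m$. Being maximal Cohen--Macaulay, $M$ and $A$ are free of finite rank over $S$. In the polynomial ring $R[y]$ we factor
\[
p(y)=(y-z)\,q(y),\qquad q(y)=\sum_{i=0}^{m-1}q_iy^i,\qquad q_{m-1}=1.
\]
Let $F=\End_S(M)$. This is an $A$-bimodule under composition. As a left module it is a finite sum of copies of $M=Ae$. In particular, it is left projective and $JF=F$. Define bimodule endomorphisms of $F$ by
\[
\alpha(f)=fz-zf,\qquad\beta(f)=\sum_iq_ifz^i.
\]
The factorization of $p$ gives $\alpha\beta=\beta\alpha=0$. Let $E$ be the complex
\[
\cdots\xrightarrow{\ \alpha\ }F\xrightarrow{\ \beta\ }F\xrightarrow{\ \alpha\ }F\xrightarrow{\ \beta\ }\cdots
\]
in which $\alpha$ starts in the even degrees. Thus $\Sg^2E=E$. We write $E^{\ge0}$ for the subcomplex formed by the components of degree $\ge0$.

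\begin{lemma}\label{lem:E}
\leavevmode
\begin{enumerate}
\item[(a)] $E^{\ge0}\cong\RHom_R(M,M)$ in $\D(A^e)$.
\item[(b)] $\ker\alpha=A$, $\im\beta=J$ and $\ker\beta=\im\alpha$.
\item[(c)] $\Lm$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Identify $R\ot_SR$ with $R[y]/(p(y))$, where $y=z\ot1$. Both $y-z$ and $q(y)$ are monic, so they are non-zero-divisors in $R[y]$. Hence
\[
\cdots\xrightarrow{\ y-z\ }R\ot_SR\xrightarrow{\ q(y)\ }R\ot_SR\xrightarrow{\ y-z\ }R\ot_SR\longrightarrow R\longrightarrow0
\]
is exact. It splits as a sequence of left $R$-modules. Applying $M\ot_R\,?$, we get a resolution of $M$ by the $A$-$R$-bimodules $M\ot_SR$, which are free as right $R$-modules. Applying $\Hom_R(?,M)$ to this resolution gives $E^{\ge0}$.

(b) A map commutes with $z$ exactly when it is $R$-linear, so $\ker\alpha=A$. Therefore $\im\beta$ is a two-sided ideal of $A$. It lies in $J$ because $F=JF$. Let $\tau\in F$ vanish on $N$ and send $\sum_{i<m}s_iz^i\in R$ to $s_{m-1}\in S\subset R$. Then $\beta(\tau)$ is $R$-linear, vanishes on $N$ and sends $1$ to $1$. So $\beta(\tau)=e$, and $\im\beta=J$.

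The module $M$ is locally free on the punctured spectrum of $R$. Hence $H^iE=\Ext^i_R(M,M)$ has finite length for $i>0$. The free resolution
\[
0\to A\to F\xrightarrow{\ \alpha\ }F\to\coker\alpha\to0
\]
over $S$ shows that $\coker\alpha$ has positive depth. So its finite length submodule $H^1E=\ker\beta/\im\alpha$ is zero.

(c) By (b) we have $\Lm=H^2E$, which has finite length.
\end{proof}

Let $G=\tau_{\le0}E$ be the subcomplex
\[
\cdots\xrightarrow{\ \beta\ }F\xrightarrow{\ \alpha\ }F\xrightarrow{\ \beta\ }A\longrightarrow0,
\]
with $A$ in degree $0$. Its components are projective left $A$-modules, so the functor $?\ot_AG$ need not be derived.

\begin{lemma}\label{lem:G}
The following hold in $\D(A^e)$.
\begin{enumerate}
\item[(a)] $J\lten_AG\cong\Sg^2G$, and there is a triangle $\Sg^2G\to G\to\Lm\to\Sg^3G$.
\item[(b)] If $V$ is a right bounded complex and $Ve$ is acyclic, then $V\lten_AG\cong V$.
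\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $J\ot_AG=JG=(\cdots\to F\to F\to J)$ and $G/JG=\Lm$. By Lemma \ref{lem:E}(b), the complex $JG$ is exact in degrees $0$ and $-1$. So it is quasi-isomorphic to its subcomplex $\tau_{\le-2}E=\Sg^2G$.

(b) As left modules, the components of $G/A$ are finite sums of copies of $Ae$. So $V\ot_A(G/A)$ is the total complex of a right bounded double complex whose columns are sums of copies of $Ve$. It is therefore acyclic, and $V\to V\ot_AG$ is a quasi-isomorphism.
\end{proof}

\subsection{Hochschild cohomology of the periodic complex}
The global dimension of $A$ enters only through the next lemma.

\begin{lemma}\label{lem:vanishing}
Let $V$ be a complex of $A$-bimodules concentrated in degrees $\le r$. Assume that the two actions of $S$ on $V$ agree and that each component is finitely generated over $S$. Then $\HH^n(A,V)=0$ for $n>r+3$.
\end{lemma}

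\begin{proof}
A finite-dimensional simple bimodule has the form $\Hom_k(L,L')$ for simple $A$-modules $L$ and $L'$. By \eqref{eq:ext}, its Hochschild cohomology vanishes above degree $3$. By d\'evissage, the conclusion holds for every complex of finite total dimension in degrees $\le r$.

In general, let $\mathfrak n$ be the maximal ideal of $S$. The complex $V$ is the inverse limit of its quotients $V_j=\tau_{\ge-j}(V/\mathfrak n^jV)$, which have finite total dimension. Since the bar resolution consists of free bimodules, we have the Milnor sequence
\[
0\to{\varprojlim}^1\,\HH^{n-1}(A,V_j)\to\HH^n(A,V)\to\varprojlim\HH^n(A,V_j)\to0.
\]
Let $n>r+3$. The right-hand term vanishes by the first paragraph. So does $\HH^n$ of the kernel of $V_{j+1}\to V_j$. Hence the transition maps in the left-hand term are surjective, and that term vanishes as well.
\end{proof}

\begin{prop}\label{prop:HH0}
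The $R$-module $\HH^0(A,G)$ is isomorphic to $T_g$.
\end{prop}

\begin{proof}
We claim that there are $R$-linear isomorphisms
\[
\HH^0(A,G)\cong\HH^0(A,E)\cong\HH^4(A,E)\cong\HH^4(A,E^{\ge0})\cong\HH^4(R,R).
\]
The first holds because $E/G$ has cohomology only in positive degrees. The second holds because $E=\Sg^4E$. For the third, note that $E/E^{\ge0}$ lies in degrees $\le-1$, so its $\HH^3$ and $\HH^4$ vanish by Lemma \ref{lem:vanishing}. For the last, use Lemma \ref{lem:E}(a) and the adjunction isomorphisms
\[
\HH^n(A,\RHom_R(M,M))\cong\Ext^n_{A\ot R}(M,M)\cong\HH^n(R,\RHom_A(M,M)).
\]
They are natural in the second copy of $M$. So they are $R$-linear, since all three module structures are induced by scalar multiplication on $M$. Moreover $\RHom_A(M,M)=R$, because $M=Ae$. This proves the claim, and Lemma \ref{lem:HH4} finishes the proof.
\end{proof}

\section{Contraction algebras and singularities}\label{sec:sing}

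\subsection{Reconstruction of the Tyurina algebra}
By Proposition \ref{prop:dictionary}, the following result contains Theorem \ref{thmA}.

\begin{theorem}\label{thm:formula}
Let $A$ be an NCCR of $R$ and let $\Lm=A/AeA$. Then $\HH^4(\Lm,\Lm)$ is a cyclic $Z(\Lm)$-module, and $\cT(\Lm)\cong T_g$ as $k$-algebras.
\end{theorem}

\begin{proof}
Let $P$ be the bar resolution of $A$, with components $A\ot A^{\ot n}\ot A$. We use four quotients of $P$:
\[
W=P/JPJ,\qquad P'=P/JP,\qquad P''=P/PJ,\qquad K=P/(JP+PJ).
\]
The complexes $P'=\Lm\ot_AP$ and $P''=P\ot_A\Lm$ are resolutions of $\Lm$. The complex $K=\Lm\ot_AP\ot_A\Lm$ consists of free $\Lm$-bimodules and represents $\Lm\lten_A\Lm$. Similarly, $JPJ=J\ot_AP\ot_AJ$ represents $J\lten_AJ$.

\smallskip
\emph{Step 1: $K\cong K_\eta$ for a generator $\eta$ of $\HH^4(\Lm,\Lm)$.}
Apply $\Lm\lten_A\,?$ to the triangle of Lemma \ref{lem:G}(a). Since $\Lm e=0$, part (b) of that lemma gives a triangle
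\[
\Sg^2\Lm\to\Lm\to K\to\Sg^3\Lm
\]
in $\D(A^e)$. So the bimodules $H^0K$ and $H^{-3}K$ are isomorphic to $\Lm$, and $K$ has no other cohomology. Truncation of $K$ now gives a triangle
\[
\Sg^3\Lm\longrightarrow K\longrightarrow\Lm\xrightarrow{\ \eta\ }\Sg^4\Lm
\]
in $\D(\Lm^e)$. Taking morphisms into $\Sg^4\Lm$, we get an exact sequence
\[
Z(\Lm)\xrightarrow{\ a\mapsto a\eta\ }\HH^4(\Lm,\Lm)\longrightarrow H^4\Hom(K,\Lm).
\]
Since $\Hom(K,\Lm)=\Hom(P,\Lm)$, the last term is $\HH^4(A,\Lm)$. It vanishes by Lemma \ref{lem:vanishing}. Thus $\eta$ is a generator, and $\cT(\Lm)\cong\cZ(K)$.

\smallskip
\emph{Step 2: $\cZ(K)\cong H^0\End(W)$ as $k$-algebras.}
In each degree, both $JP\cap PJ$ and $JPJ$ equal $J\ot A^{\ot n}\ot J$. So the sequence
\[
0\to W\to P'\oplus P''\to K\to0
\]
is exact, where the last map is the difference of the projections. Each of our four quotients $V$ has the form $P/IP$ for a two-sided ideal $I$ of $A^e$. Hence $\Hom(P,V)=\End(V)$, and the projections induce morphisms of dg endomorphism algebras. Applying $\Hom(P,?)$ gives the exact sequence
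\[
0\to\End(W)\to\End(P')\times\End(P'')\to\End(K)\to0.
\]
By (F2), $\End(W)$ is quasi-isomorphic to the homotopy fibre product of the lower row of the commutative diagram
\[
\begin{array}{ccccc}
Z(\Lm)&\longrightarrow&\End(K)&\longleftarrow&Z(\Lm)\\[2pt]
\big\downarrow&&\|&&\big\downarrow\\[2pt]
\End(P')&\longrightarrow&\End(K)&\longleftarrow&\End(P'').
\end{array}
\]
Here $Z(\Lm)$ acts on $P'$ from the left and on $P''$ from the right. We have
\[
H^n\End(P')=H^n\Hom(P,P')=\HH^n(A,\Lm).
\]
This is zero for $n<0$. For $n=0$ it is $Z(\Lm)$, and left multiplication by $a$ corresponds to $a$. So the left vertical map is bijective on $H^n$ for $n\le0$. The same holds on the right, and (F1) gives the assertion.

\smallskip
\emph{Step 3: $H^0\End(W)\cong T_g$ as $k$-algebras.}
Since $Je=Ae$, we have $We=P'e$. This complex is acyclic because $\Lm e=0$. Apply $?\lten_AG$ to the triangle
\[
J\lten_AJ\to A\to W\to\Sg(J\lten_AJ).
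\]
Using Lemma \ref{lem:G}(a) twice on the first term and Lemma \ref{lem:G}(b) on the third, we obtain a triangle
\[
\Sg^4G\to G\to W\to\Sg^5G.
\]
By Lemma \ref{lem:vanishing}, both $\HH^4(A,G)$ and $\HH^5(A,G)$ vanish. Together with Proposition \ref{prop:HH0}, this gives isomorphisms of $R$-modules
\[
H^0\End(W)=\HH^0(A,W)\cong\HH^0(A,G)\cong T_g.
\]

The module structure on $B=H^0\End(W)$ comes from the algebra morphism $R\to B$ given by left multiplication, whose image is central. The algebra $B/\fm B$ is one-dimensional, so it is spanned by its unit. By Nakayama's lemma, $R\to B$ is surjective. Its kernel is the annihilator of the module $B\cong T_g$, which is $(\partial_1g,\ldots,\partial_4g)$. Hence $B\cong T_g$ as algebras.
\end{proof}

\subsection{Classification of smooth flops}

\begin{theorem}\label{thm:classification}
Let $\hY\to\Spec R$ and $\hY'\to\Spec R'$ be smooth formal flopping contractions, with $t$ and $s$ exceptional curves and with derived deformation algebras $\Ga$ and $\Ga'$. If $H^0\Ga$ and $H^0\Ga'$ are derived equivalent, then $R\cong R'$ and $s=t$.
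\end{theorem}

\begin{proof}
Let $g,g'\in k[[x_1,\ldots,x_4]]$ be equations for $R$ and $R'$. By Proposition \ref{prop:dictionary}, Theorem \ref{thm:formula} and Proposition \ref{prop:derived}, there are isomorphisms of $k$-algebras
\[
T_g\cong\cT(H^0\Ga)\cong\cT(H^0\Ga')\cong T_{g'}.
\]
Theorem \ref{thm:MY} gives $R\cong R'$. The numbers $t$ and $s$ are the ranks of the Grothendieck groups of perfect complexes over $H^0\Ga$ and $H^0\Ga'$, so they are equal.
\end{proof}

\subsection{An example}
We end by making the formula more concrete. Nothing in this subsection is used above.

\begin{remark}\label{rem:extension}
Let $(a,b,h)\in\cZ(K)$. Comparing the two actions on $H^0K=\Lm$ shows that $a=b$. The triples with $a=0$ form the square-zero ideal $H^{-1}\End(K)$. Since $\Lm$ has no negative self-extensions, composition with $K\to\Lm$ and $\Sg^2\Lm\to\Sg^{-1}K$ identifies $\HH^2(\Lm,\Lm)$ with this ideal. So there is an exact sequence
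\[
0\to\HH^2(\Lm,\Lm)\to T_g\to Z(\Lm),
\]
which presents $T_g$ as a square-zero extension of a subalgebra of $Z(\Lm)$.
\end{remark}

\begin{example}
The Pagoda flop of width $n\ge2$ has contraction algebra $\Lm=k[y]/(y^n)$. Put $\delta=y\ot1-1\ot y$ and $\nu=\sum_{i=0}^{n-1}y^i\ot y^{n-1-i}$. For $K$ we may take the complex
\[
\Lm^e\xrightarrow{\ \delta\ }\Lm^e\xrightarrow{\ \nu\ }\Lm^e\xrightarrow{\ \delta\ }\Lm^e
\]
in degrees $-3,\ldots,0$. We record an endomorphism of degree $-1$ by its components on $K^0$, $K^{-1}$ and $K^{-2}$. The map $h=[1,0,1]$ satisfies $dh+hd=\delta$, so $\xi=(y,y,h)$ lies in $\cZ(K)$. We find $\xi^n=(0,0,[\nu,0,\nu])$. Since $[\nu,0,-\nu]$ is a boundary, $\xi^n$ is also represented by $[0,0,2\nu]$. This is the class of $2$ in $\HH^2(\Lm,\Lm)=k[y]/(y^{n-1})$. Remark \ref{rem:extension} now gives
\[
\cT(\Lm)=k[\xi]/(\xi^{2n-1}).
\]
This is indeed the Tyurina algebra of the base $x_1^2+x_2^2+x_3^2+x_4^{2n}=0$.
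\end{example}

\end{document}
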